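\documentclass[a4paper,11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Additivity principle for point reservoirs]{Current fluctuations of planar non-gradient exclusion processes with point reservoirs: the additivity principle}
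\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the speed-change exclusion process on the two-dimensional torus of size $N$, coupled to $k\ge2$ reservoirs, each through a single site. We prove that the joint cumulant generating function of the currents, multiplied by $\log N$, converges, and we give the limit in terms of the determinant of the diffusion matrix. For two reservoirs the limit is the one-dimensional function of Bodineau and Derrida. This establishes, for planar point contacts, the universality predicted by Akkermans, Bodineau, Derrida and Shpielberg. We assume no gradient condition and no convexity of the transport coefficients. The proof uses two-scale expansions whose coefficients at each scale depend on the density at larger scales.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

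A central question about non-equilibrium steady states is to find the large deviations of the current between two reservoirs. Consider a one-dimensional system with diffusivity $\kappa$, mobility $\sigma$ and reservoir densities $a,b$. Bodineau and Derrida \cite{BD04} conjectured that the rescaled rate function and cumulant generating function are
\begin{equation}\label{eq.UW}
\begin{split}
U(j;a,b)&:=\inf_{u}\int_0^1\frac{(j+\kappa(u)u')^2}{4\sigma(u)}\dd s,\\
W(\lambda;a,b)&:=\sup_{j\in\R}\{\lambda j-U(j;a,b)\}.
\end{split}
\end{equation}
The infimum runs over $u\in H^1([0,1];(0,1))$ with $u(0)=a$ and $u(1)=b$. This conjecture is called the \emph{additivity principle}.

Akkermans, Bodineau, Derrida and Shpielberg \cite{ABDS} argued that, up to a constant factor, the same function $W$ describes every domain in every dimension. Their derivation makes two assumptions: the contacts are macroscopic, and the optimal density profile does not depend on time. They also tested the prediction numerically for the symmetric simple exclusion process (SSEP) with \emph{single-site} contacts. It was confirmed in dimension two and failed in dimension three. Among the open questions at the end of \cite{ABDS} are the case of time-dependent optimal profiles and the case of more than two reservoirs.

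Bodineau and Derrida \cite{BD26} recently returned to point contacts and computed the mean current of SSEP, which has order $1/\log N$ in the plane. For several mesoscopic reservoirs in dimension at least three, they proposed on heuristic grounds that the cost of the currents is a sum of costs, one for each reservoir.

We solve the planar problem for general non-gradient dynamics. Informally, the result reads as follows.

\begin{theorem}
For a planar speed-change exclusion process with two point reservoirs, the cumulant generating function of the current is given to leading order by the additivity principle. With more reservoirs, the system behaves like a star of one-dimensional conductors, each governed by the convex envelope of $U$.
\end{theorem}

\subsection{Main result}
Let $\T_N:=(\mathbb Z/N\mathbb Z)^2$ and $\Omega_N:=\{0,1\}^{\T_N}$. We write $\eta^{x,y}$ for the configuration obtained from $\eta$ by exchanging $\eta_x$ and $\eta_y$. For a nearest-neighbor bond $b=\{x,y\}$, set $\pi_bf(\eta):=f(\eta^{x,y})-f(\eta)$. Translations are denoted by $\tau_x$, and $e_1,e_2$ is the canonical basis.

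The reservoirs act at sites $z_1,\dots,z_k$, with $k\ge2$ fixed. Let $\eta^i$ be $\eta$ flipped at $z_i$. The generator is
\[
\cL f:=\sum_bc_b\,\pi_bf+\sum_{i=1}^k\gamma_i\big(\rho_i(1-\eta_{z_i})+(1-\rho_i)\eta_{z_i}\big)\big(f(\eta^i)-f(\eta)\big).
\]

\begin{hypothesis}\label{hyp}
We assume the following throughout.
\begin{enumerate}
\item For $\nu=1,2$ we have $c_{x,x+e_\nu}=\tau_xc_{0,e_\nu}$, where $c_{0,e_\nu}$ is a fixed, strictly positive local function which does not depend on $\eta_0$ and $\eta_{e_\nu}$.
\item The densities $\rho_i\in(0,1)$ are fixed. The mutual distances of the sites $z_i$ are $N^{1-o(1)}$.
\item The intensities $\gamma_i=\gamma_i(N)$ are bounded and $\gamma_i\log N\to\infty$.
\end{enumerate}
\end{hypothesis}

The last condition is the strong contact regime of \cite{BD26}; constant intensities are allowed. Let $Q^i_t$ be the number of particles created at $z_i$ up to time $t$, minus the number removed there. For $\lambda\in\R^k$, the limit
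\[
\Lambda_N(\lambda):=\lim_{t\to\infty}\frac1t\log\E\Big[\exp\Big(\sum_i\lambda_iQ^i_t\Big)\Big]
\]
exists and does not depend on the initial state.

Let $D(\rho)$ be the diffusion matrix of the bulk dynamics, recalled in \eqref{eq.D}, and let $\chi(\rho):=\rho(1-\rho)$. From now on, $U$ and $W$ are defined by \eqref{eq.UW} with
\[
\kappa(\rho):=2\pi\sqrt{\det D(\rho)},\qquad\sigma(\rho):=\chi(\rho)\kappa(\rho).
\]
We also put $\Phi(\rho):=\int_0^\rho\kappa$, and write $U^{**}$ for the convex envelope of $U$ in $j$.

\begin{theorem}\label{thm.main}
For every $\lambda\in\R^k$, the quantity $(\log N)\Lambda_N(\lambda)$ converges to
\begin{equation}\label{eq.main}
\begin{split}
\Lambda(\lambda)&:=\sup_{\rho\in(0,1)}\ \inf_{h\in\R}\ \sum_{i=1}^kW(\lambda_i-h;\rho_i,\rho)\\
&\phantom{:}=\sup_{\rho\in(0,1)}\ \sup_{j_1+\dots+j_k=0}\ \sum_{i=1}^k\big(\lambda_ij_i-U^{**}(j_i;\rho_i,\rho)\big).
\end{split}
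\end{equation}
\end{theorem}

The two expressions in \eqref{eq.main} agree by Fenchel duality. With two reservoirs, the formula reduces to the additivity principle.

\begin{theorem}\label{thm.two}
If $k=2$, then for every $\lambda\in\R$,
\[
\lim_{N\to\infty}(\log N)\Lambda_N(\lambda,0)=\tfrac12W(\lambda;\rho_1,\rho_2).
\]
\end{theorem}

The proof also describes the steady state. For $s\in(0,1)$, let $X_i^N(s)$ be the average of $\eta_x$ with weights proportional to $(1-|x-z_i|/N^s)_+$.

\begin{theorem}[Fick's law]\label{thm.Fick}
Define $\bar\rho$ by $\Phi(\bar\rho)=\frac1k\sum_i\Phi(\rho_i)$. In the steady state,
\[
(\log N)\,\E[Q^i_1]\longrightarrow\Phi(\rho_i)-\Phi(\bar\rho),
\]
and $\Phi(X^N_i(s))\to(1-s)\Phi(\rho_i)+s\Phi(\bar\rho)$ in probability for each $s\in(0,1)$.
\end{theorem}

\begin{remark}
For fixed $N$, the vector $Q_t/t$ satisfies a large deviation principle whose rate function $I_N$ is the Legendre transform of $\Lambda_N$. By Theorem~\ref{thm.main} and convexity, on the hyperplane $\sum_ij_i=0$ the function $(\log N)I_N(j/\log N)$ converges to the convex envelope of $\inf_\rho\sum_iU^{**}(j_i;\rho_i,\rho)$. For $k=2$ the limit is $\frac12U^{**}(2j_1;\rho_1,\rho_2)$.

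For SSEP, $D$ is the identity. The evaluation of $W$ in \cite{BD04} then turns the limit in Theorem~\ref{thm.two} into $\pi(\operatorname{arcsinh}\sqrt\omega)^2$, where
\[
\omega=\rho_1(e^\lambda-1)+\rho_2(e^{-\lambda}-1)+\rho_1\rho_2(e^\lambda-1)(e^{-\lambda}-1).
\]
This is the form predicted in \cite[(5)]{ABDS}.

We do not treat reservoir densities $0$ or $1$, domains with a boundary, or intensities of order $1/\log N$. We do not prove convergence of the individual cumulants beyond the first.
\end{remark}

\subsection{Related literature}
The current fluctuations of one-dimensional SSEP were computed in \cite{DDR04}. Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim proved dynamical large deviations for the current of SSEP \cite{BDGJL07}. In \cite{BDGJL06} they gave conditions on the transport coefficients under which time-independent profiles are optimal, and observed that $U$ need not be convex. Phase transitions of $U$ are studied in \cite{BKL17}. The order of limits used here, first $t\to\infty$ and then $N\to\infty$, is treated in \cite{BGL23} for weakly asymmetric exclusion on the torus. These works concern macroscopic contacts or closed systems. We know of no earlier proof of the additivity principle for a non-gradient model.

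The logarithmic radial variable was used by Chang, Landim and Lee \cite{CLL04,LCL17} for the occupation times of planar SSEP. It also governs the vortices of \cite{BDL08}, whose large deviations for SSEP were recently studied by Qi \cite{Qi26}.

The non-gradient method is due to Varadhan \cite{Var93}. Kipnis, Landim and Olla \cite{KLO95} used it to prove Fick's law with boundary reservoirs. We need two results of Funaki, Uchiyama and Yau \cite{FUY}, made quantitative by Funaki, Gu and Wang \cite{FGW}. For additive functionals in equilibrium, Gu, Yang and Zhao \cite{GYZ} replace an unknown resolvent by a two-scale expansion of the planar Green function and homogenize its carr\'e du champ. We use this technique in Section~\ref{sec.twoscale}. Our states are far from equilibrium, so the coefficients of the expansion must depend on the configuration.

\subsection{Outline of the proof}
\subsubsection{Logarithmic scales}
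The eigenvalue $\Lambda_N$ is the value of a saddle point problem over measures $m$ and functions $v$. The relevant measures have Dirichlet form of order $1/\log N$. This forces local equilibrium at distance $N^s$ from $z_i$, with a density $X_i(s)$ which may be random. The $k$ profiles $X_i$ meet at $s=1$.

\subsubsection{Adapted two-scale expansions}
We take for $v$ a corrected version of $\sum_x\varphi_i(s)\eta_x$, where $|x-z_i|=N^s$. The main observation is that $\varphi_i(s)$ may depend on the densities at all \emph{larger} scales. One jump changes the density at radius $R$ by $O(R^{-3})$. Its effect on the part of $v$ supported in radius $R'\ll R$ therefore has total energy $O((R'/R)^4)$, which is negligible. Thus $\varphi_i$ can be any process adapted to $X_i$, with $s$ running from $1$ down to $0$.

\subsubsection{The two bounds}
For the upper bound, we construct an adapted $\varphi$ which achieves the value $W$ against every profile. This is why no convexity is needed. For the lower bound, we apply a weak field which switches at random times. The switching is slow for the inner scales and fast for the total mass, and it produces the convex envelope in each branch of the star.

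\subsection{Organization of the paper}
Section~\ref{sec.pre} collects the inputs, and Section~\ref{sec.1d} studies the one-dimensional problem. Local equilibrium and the two-scale expansion are developed in Sections~\ref{sec.local} and~\ref{sec.twoscale}. The lower bound and Theorem~\ref{thm.Fick} are proved in Section~\ref{sec.lower}, and the upper bound in Section~\ref{sec.upper}.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}
We set $L:=\log N$, $y(\rho):=\frac12\log\frac{\rho}{1-\rho}$ and $y_i:=y(\rho_i)$. The constants $C$ and $\delta>0$ may depend on the test functions but not on $N$. The expectation of a local function $\psi$ under the Bernoulli measure of density $\rho$ is $\bar\psi(\rho)=\langle\psi\rangle_\rho$.

Around $z_i$ we use the coordinates
\[
x-z_i=r\n,\qquad\n=(\cos\vartheta,\sin\vartheta),\qquad s=\frac{\log r}{L},
\]
with $s=0$ at $x=z_i$, and $\n^\perp:=\partial_\vartheta\n$. We call this region the \emph{leg} $i$. Every function attached to a leg will vanish for $s$ close to $1$, so different legs have disjoint supports for large $N$. For a family $f=(f_i)$ we abbreviate
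\[
\int_\star f:=\sum_i\int_0^1f_i\dd s,\qquad\iint_\star f:=\sum_i\int_0^1\!\!\int_0^{2\pi}f_i\dd\vartheta\dd s.
\]
The formula for the area of an ellipse gives
\begin{equation}\label{eq.ellipse}
\int_0^{2\pi}\frac{\mathrm d\vartheta}{\n\cdot D(\rho)^{-1}\n}=\kappa(\rho).
\end{equation}

\subsection{Diffusion matrix and correctors}
For an $\R^2$-valued local function $F$ and a bond $b=\{x,x+e_\nu\}$, set
\[
\omega_b:=e_\nu(\eta_x-\eta_{x+e_\nu})+\sum_{x'}\pi_b\tau_{x'}F.
\]
The symmetric matrices $M_F$ and $D$ are defined by
\begin{equation}\label{eq.D}
\begin{split}
\xi\cdot M_F(\rho)\xi&:=\frac12\sum_{\nu=1,2}\big\langle c_{0,e_\nu}(\xi\cdot\omega_{0,e_\nu})^2\big\rangle_\rho,\\
\chi(\rho)\,\xi\cdot D(\rho)\xi&:=\inf_F\xi\cdot M_F(\rho)\xi.
\end{split}
\end{equation}

We also need a dual corrector. The box $B=\{1,\dots,\ell\}^2$ contains $n_\ell:=\ell(\ell-1)$ bonds in each direction. Let
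\[
A^\nu:=\sum_{\{x,x+e_\nu\}\subset B}(\eta_{x+e_\nu}-\eta_x),\qquad\nu=1,2.
\]
Fix the number of particles in $B$ and the configuration outside $B$. On this set of configurations $A=(A^1,A^2)$ has mean zero for the uniform measure. Hence there is an $\R^2$-valued local function $w$ with
\[
-\sum_{b\subset B}c_b\pi_bw=A.
\]
We put $\Psi_\ell:=\frac1{2n_\ell}\sum_{b\subset B}c_b\,\pi_bw\otimes\pi_bw$.

\begin{proposition}\label{prop.input}
The following properties are known.
\begin{enumerate}
\item \cite{Ber02} The matrix $D$ extends to a smooth, positive definite function on $[0,1]$.
\item \cite[Lemma 2.1]{FUY} We have $\inf_F\sup_{\rho\in[0,1]}|M_F(\rho)-\chi(\rho)D(\rho)|=0$.
\item \cite[Section 5]{FUY}, \cite[Section 7]{FGW} As $\ell\to\infty$, we have $\bar\Psi_\ell\to\chi D^{-1}$ uniformly on $[0,1]$.
\end{enumerate}
\end{proposition}

Item (3) is the asymptotics of the central limit theorem variance of $A$. The references prove it under the canonical measures, uniformly in the particle number and the outside configuration. Averaging gives the form above. The pairing of the two correctors can be computed exactly.

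\begin{lemma}\label{lem.pair}
For all $F$, $\ell$ and $\rho$, we have
\[
\frac1{2n_\ell}\sum_{b\subset B}\langle c_b\,\omega_b\otimes\pi_bw\rangle_\rho=\chi(\rho)\,\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
For $b\subset B$ we have $\omega_b=\pi_b\Gamma$, where $\Gamma=\sum_x(x\eta_x+\tau_xF)$ and $x$ runs over a sufficiently large box. By reversibility, the left-hand side equals $n_\ell^{-1}\langle\Gamma\otimes A\rangle_\rho$. For each bond $\{x,x+e_\nu\}\subset B$ we have $\langle(\eta_{x+e_\nu}-\eta_x)\Gamma\rangle_\rho=\chi(\rho)e_\nu$, because the terms containing $F$ telescope to zero.
\end{proof}

\subsection{The principal eigenvalue}
In the off-diagonal entries of $\cL$, multiply the creation rate at $z_i$ by $e^{\lambda_i}$ and the removal rate by $e^{-\lambda_i}$. The resulting matrix $\cL_\lambda$ has Perron eigenvalue $\Lambda_N(\lambda)$. Let $m_N^\lambda$ be the normalized product of its left and right Perron vectors. The Donsker--Varadhan formula \cite{DV75} gives
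\begin{equation}\label{eq.DV}
\Lambda_N(\lambda)=\inf_fm_N^\lambda\big(e^{-f}\cL_\lambda e^f\big).
\end{equation}

For a positive measure $m$, substitute $f=v+\frac12\log m$ and pair each transition with its reverse. This yields
\begin{equation}\label{eq.split}
m\big(e^{-f}\cL_\lambda e^f\big)=\cK_\lambda(m,v)-\cD(m),
\end{equation}
a splitting familiar from \cite{MN08}. Here
\begin{align*}
\cD(m):={}&\frac12\sum_{b,\eta}c_b(\pi_b\sqrt m)^2
+\sum_i\gamma_i\sum_{\eta:\,\eta_{z_i}=0}\Big(\sqrt{\rho_im(\eta)}-\sqrt{(1-\rho_i)m(\eta^i)}\Big)^2,\\
\cK_\lambda(m,v):={}&\sum_{b,\eta}c_b\sqrt{m(\eta)m(\eta^b)}\,(\cosh\pi_bv-1)\\
&+\sum_i2\gamma_i\sum_{\eta:\,\eta_{z_i}=0}\sqrt{\chi(\rho_i)m(\eta)m(\eta^i)}\,\big(\cosh(v(\eta^i)-v(\eta)+\lambda_i+y_i)-1\big).
\end{align*}

\section{The one-dimensional problem}\label{sec.1d}

Fix $a,b\in(0,1)$ and $\lambda\in\R$. Set
\[
S:=\sigma\circ y^{-1},\qquad\theta:=\lambda+y(a)-y(b),\qquad\Delta:=|y(a)-y(b)|.
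\]
The function $S$ is smooth, positive and bounded. In this section a \emph{path} is a function $Y\in H^1([0,1])$ with $Y(0)=y(a)$ and $Y(1)=y(b)$. Substituting $Y=y(u)$ in \eqref{eq.UW} and expanding the square gives
\begin{equation}\label{eq.WY}
W:=W(\lambda;a,b)=\sup_{j,Y}\Big\{\theta j-\int_0^1\Big(\frac{j^2}{4S(Y)}+S(Y)Y'^2\Big)\dd s\Big\}.
\end{equation}
In particular $W\le\theta^2\sup S$. The choice $h=-y(\rho)$ in \eqref{eq.main} then shows that $\Lambda$ is finite.

As a function of $\theta$, $W$ is even and convex. It vanishes when $\lambda=0$, since $U\ge0$ and $U(\Phi(a)-\Phi(b);a,b)=0$. Hence
\begin{equation}\label{eq.Wpos}
W\ge0\qquad\text{if }|\theta|\ge\Delta.
\end{equation}

\begin{lemma}\label{lem.Fermat}
If $c>0$ and $W\le c^2$, then every path satisfies
\[
\int_0^1\sqrt{Y'^2+c^2/S(Y)}\dd s\ge\theta.
\]
\end{lemma}

\begin{proof}
Suppose that some path violates this. Speed it up slightly, and insert a short pause at a time where $S(Y)$ attains its maximum $S_*$. The strict inequality persists. It also persists when $|Y'|$ is replaced by $p:=|Y'|+\eps$ with $\eps>0$ small. We write $S$ for $S(Y(s))$.

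For $j>2c\sqrt{S_*}$, set $R:=\sqrt{j^2-4c^2S}$ and $t':=2Sp/R$. The integral $\int_0^1t'$ is continuous in $j$ and tends to $0$ as $j\to\infty$. Because of the pause, it tends to $\infty$ as $j\downarrow2c\sqrt{S_*}$. Choose $j$ with $\int_0^1t'=1$, and use $t=\int_0^st'$ as the new time. For the reparametrized path, the integral in \eqref{eq.WY} is at most
\[
\int_0^1\Big(\frac{j^2t'}{4S}+\frac{Sp^2}{t'}\Big)\dd s=c^2+\int_0^1Rp\dd s.
\]
By Cauchy--Schwarz, $Rp+2c^2\le j\sqrt{p^2+c^2/S}$. The last display is therefore smaller than $j\theta-c^2$. This gives $W>c^2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop.strategy}
Let $s_0\in\{\frac12,1\}$ and $\eps>0$. To every path $Y$ one can assign $\varphi\in H^1([0,1])$ with the following properties.
\begin{enumerate}
\item $\varphi(0)=0$ and $\varphi(1)=\theta$.
\item $\varphi(s)$ depends only on the restriction of $Y$ to the interval between $s_0$ and $s$.
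\item $\int_0^1S(Y)(\varphi'^2-Y'^2)\dd s\le W+\eps$.
\end{enumerate}
For $s_0=1$, the assignment is Borel jointly in $(\lambda,b,Y)$.
\end{proposition}

\begin{proof}
Changing the sign of $\varphi$ if necessary, we assume $\theta\ge0$.

\emph{Case 1: $\theta\ge\Delta$.} By \eqref{eq.Wpos} we may set $c:=\sqrt{W+\eps}>0$. Let $A_-$ be the infimum of $\int_0^{s_0}\sqrt{Z'^2+c^2/S(Z)}$ over $H^1$ functions $Z$ going from $y(a)$ to $Y(s_0)$. Let $A_+$ be the analogous infimum on $[s_0,1]$, from $Y(s_0)$ to $y(b)$, with $A_+=0$ if $s_0=1$. Both depend on $Y$ only through $Y(s_0)$, and $A_->0$. Lemma~\ref{lem.Fermat} gives $A_-+A_+\ge\theta$.

Define $\varphi(s)$ as the point of $[0,\theta]$ nearest to
\[
\frac{\theta A_-}{A_-+A_+}+\int_{s_0}^s\sqrt{Y'^2+c^2/S(Y)}.
\]
This expression is at most $0$ at $s=0$ and at least $\theta$ at $s=1$, which gives (1). Property (2) is clear. Property (3) holds because $S(Y)(\varphi'^2-Y'^2)\le c^2$ almost everywhere.

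\emph{Case 2: $\theta<\Delta$.} Let $K$ be the interval between $y(a)$ and $y(b)$. There is a unique $q\in\R$ with $\int_{y(a)}^{y(b)}q(q^2+S)^{-1/2}=\theta$. Set
\[
H(z):=\int_{y(a)}^z\frac{q\,\mathbf 1_K}{\sqrt{q^2+S}},\qquad d:=\int_K\frac{S}{\sqrt{q^2+S}},\qquad\varphi:=H(Y).
\]
Properties (1) and (2) are clear. Since $Y$ crosses $K$, Cauchy--Schwarz gives
\[
\int_0^1S(Y)(Y'^2-\varphi'^2)\ge\int_0^1\frac{\mathbf 1_K(Y)S(Y)^2Y'^2}{q^2+S(Y)}\ge d^2.
\]

It remains to show that $W\ge-d^2$. The monotone path with speed $|Y'|=d\sqrt{q^2+S(Y)}/S(Y)$ crosses $K$ in time exactly $1$. Along it, the inequalities above are equalities and $j:=2S(Y)\varphi'$ is constant. Writing $\theta j=\int_0^1j\varphi'$, we see that this pair $(j,Y)$ gives the value $-d^2$ in \eqref{eq.WY}.

Finally, $W$ is lower semicontinuous in $(\lambda,b)$. To see this, write each path as an affine function plus an element of $H^1_0$. For $s_0=1$, both formulas for $\varphi$ are therefore Borel in all their arguments.
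\end{proof}

\begin{corollary}\label{cor.two}
For $k=2$, we have $\Lambda(\lambda,0)=\frac12W(\lambda;\rho_1,\rho_2)$.
\end{corollary}

\begin{proof}
Reversing $s$ shows that $W(-h;\rho_2,\rho)=W(h;\rho,\rho_2)$. We must therefore compute
\[
\sup_\rho\inf_h\big\{W(\lambda-h;\rho_1,\rho)+W(h;\rho,\rho_2)\big\}.
\]
Take a current $j$ and a profile $u$ from $\rho_1$ to $\rho_2$. Stretch each half of $u$ to unit length and give it the current $j/2$. The total cost in \eqref{eq.UW} is halved. With $\rho=u(\frac12)$, this proves the lower bound.

Conversely, fix $\rho$ and apply Proposition~\ref{prop.strategy} with $a=\rho_1$, $b=\rho_2$ and $s_0=\frac12$. On paths with $Y(\frac12)=y(\rho)$, the value $\theta_1:=\varphi(\frac12)$ is constant. Choose $h$ such that the parameter $\theta$ of the first term above is $\theta_1$. That of the second term is then $\theta_2:=\theta-\theta_1$.

Let $(j_1,Y_1)$ and $(j_2,Y_2)$ be competitors in \eqref{eq.WY} for the two terms. Let $Y$ be the concatenation of $Y_1$ and $Y_2$ at double speed, and let $\varphi_1,\varphi_2$ be the two halves of the associated $\varphi$, stretched to unit length. Since $\int_0^1\varphi_i'=\theta_i$ and $j\varphi'-j^2/(4S)\le S\varphi'^2$, the sum of the two values is at most
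\[
\sum_{i=1,2}\int_0^1S(Y_i)(\varphi_i'^2-Y_i'^2)=\frac12\int_0^1S(Y)(\varphi'^2-Y'^2)\le\frac{W+\eps}2.\qedhere
\]
\end{proof}

\section{Local equilibrium on logarithmic scales}\label{sec.local}

The lower bound will use an auxiliary label $\iota$ in a fixed finite set $I$. We therefore consider probability measures $m=m_N$ on $\Omega_N\times I$. Exchanges and flips act on $\eta$ only, and $\cD$ and $\cK_\lambda$ are summed over the labels. In this section and the next we assume
\begin{equation}\label{eq.apriori}
\cD(m_N)\le C/L.
\end{equation}

Fix a leg $i$ and $1\le R\le N$. A probability vector on $\T_N$ has \emph{scale} $R$ if it is supported within distance $CR$ of $z_i$ and is bounded by $CR^{-2}$. For instance, the point mass at $z_i$ has scale $1$, and the uniform law has scale $N$. The next estimate averages over paths, in the spirit of the flow lemma of \cite{JM18}.

\begin{lemma}\label{lem.move}
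Let $x,x'$ be independent random sites whose laws have scales $R$ and $R'$. Then
\[
\E\sum_{\eta,\iota}\big|m(\eta^{x,x'},\iota)-m(\eta,\iota)\big|\le C\,\epsilon_{R,R'},\qquad
\epsilon_{R,R'}:=\Big(\frac{1+|\log(R'/R)|}L\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $H_{x,x'}$ be the $\ell^2$ norm of $\sqrt{m(\eta^{x,x'},\iota)}-\sqrt{m(\eta,\iota)}$. The sum in the statement is at most $2H_{x,x'}$, and $\sum_bH_b^2\le C/L$ by \eqref{eq.apriori}. Given a self-avoiding lattice path from $x$ to $x'$, the exchange of $x$ and $x'$ is a product of exchanges along the path, with each bond used at most twice. Exchanges are isometries of $\ell^2$. So $H_{x,x'}\le2\sum_{b\in\text{path}}H_b$, and by erasing loops this holds for every path.

Assume $R\le R'$. Between $x$ and $x'$, insert independent uniform points of the boxes centered at $z_i$ of side $2R,4R,\dots$, up to $R'$. Join consecutive points by a horizontal and then a vertical segment. The piece of scale $2^lR$ stays within distance $C2^lR$ of $z_i$, and it uses a given bond with probability at most $C/(2^lR)$. A bond at distance $r$ from $z_i$ is thus used with probability at most $C\mathbf 1_{r\le CR'}/(R+r)$. The squares of these probabilities sum to at most $C(1+\log(R'/R))$. We conclude by Cauchy--Schwarz.
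\end{proof}

\begin{lemma}\label{lem.replace}
Let $p,p'$ have scales $R,R'$, and set $Z:=\sum_xp'(x)\eta_x$. For every local function $\psi$,
\begin{align}
m\Big[\Big(\sum_xp(x)\tau_x\psi-\bar\psi(Z)\Big)^2\Big]&\le C_\psi\big(\epsilon_{R,R'}+R^{-2}+R'^{-2}\big),\label{eq.rep1}\\
m\big[(Z-\rho_i)^2\big]&\le C\big(\epsilon_{1,R'}+R'^{-2}+(\gamma_iL)^{-1/2}\big).\label{eq.rep2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq.rep1} it suffices to take $\psi=\prod_{a\in K}\eta_a$ with $K$ finite. Expand the square. Each of the three terms is the expectation of a product of $2|K|$ occupation variables at random sites. A site is either of the form $x+a$ with $x$ drawn from $p$, or an independent sample of $p'$. Replace the sites of the first kind, one at a time, by fresh samples of $p'$. Two sites coincide with probability at most $C(R^{-2}+R'^{-2})$. Outside this event a replacement is an exchange, and Lemma~\ref{lem.move} bounds its effect. In the end all three terms become $m(Z^{2|K|})$, and they cancel.

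The left-hand side of \eqref{eq.rep2} is $\E\,m[(\eta_x-\rho_i)(\eta_{x'}-\rho_i)]$, with $x,x'$ independent samples of $p'$. Replace $x$ by $z_i$ in the same way. If $|f|\le1$ and $f$ does not depend on $\eta_{z_i}$, then
\[
|m((\eta_{z_i}-\rho_i)f)|\le\sum_{\iota,\ \eta:\,\eta_{z_i}=0}\big|(1-\rho_i)m(\eta^i,\iota)-\rho_im(\eta,\iota)\big|\le C\sqrt{\cD(m)/\gamma_i}.
\]
This proves \eqref{eq.rep2}.
\end{proof}

Extend $X_i^N$ by setting $X^N_i(0):=\rho_i$ and $X_i^N(1):=X_*^N:=N^{-2}\sum_x\eta_x$. Pass to a subsequence along which $\iota$ and the variables $X_i^N(q)$, $q\in\mathbb Q\cap[0,1]$, converge jointly in law. \emph{All limits below are taken along this subsequence}, and $\E$ refers to the limit $(\iota,X)$. Lemma~\ref{lem.replace} gives
\[
\E|X_i(q)-X_i(q')|^2\le C|q-q'|^{1/2}.
\]
So each $X_i$ extends to a measurable, $L^2$-continuous process on $[0,1]$, with $X_i(0)=\rho_i$ and a common endpoint $X_i(1)=X_*$.

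A \emph{simple function} on a leg is a finite sum of terms $\xi f_0(s,\vartheta)$. Here $f_0$ is smooth, periodic in $\vartheta$, and compactly supported in $0<s<1$. The coefficient $\xi$ is a bounded Lipschitz function of $\iota$ and of finitely many variables $X_{i'}(q)$ with $q\in\mathbb Q\cap(0,1]$. Under $m_N$, the coefficients are evaluated at $X^N$. Simple functions are dense in $L^2(\mathbb P\otimes\mathrm ds\otimes\mathrm d\vartheta)$, where the probability space is generated by $(\iota,X)$.

\begin{proposition}\label{prop.average}
For a simple function $f$ on the leg $i$ and a local function $\psi$,
\[
m_N\Big(\frac1L\sum_x\frac{f(s,\vartheta)}{r^2}\,\tau_x\psi\Big)\longrightarrow\E\int_0^1\!\!\int_0^{2\pi}f\,\bar\psi(X_i(s))\dd\vartheta\dd s.
\]
\end{proposition}

\begin{proof}
Take $f=\xi f_0$. On a compact interval of $s$ containing its support, write $f_0$ as a difference of two continuous, strictly positive functions, and treat each separately. Cut the interval into pieces of length at most $\eps$ with rational endpoints. Cut the corresponding annuli into $O(L)$ shells whose ratio of radii lies in $[2,4]$.

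On a shell of radius $R$, the weights $f_0/r^2$ are a bounded multiple of a probability vector of scale $R$. By \eqref{eq.rep1}, we may replace $\tau_x\psi$ there by $\bar\psi(X_i^N(q))$, where $q$ is an endpoint of the piece. The error in $L^2(m)$ is $C\eps^{1/4}+o(1)$ per shell. What remains are Riemann sums multiplied by continuous functions of finitely many convergent variables. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Two-scale expansion}\label{sec.twoscale}

A \emph{field} is a family $a=(a_b(\eta,\iota))$ indexed by the bonds. We put
\[
(a,a'):=\frac L2\sum_bm(c_ba_ba'_b),\qquad\|a\|^2:=(a,a),\qquad\sT(a):=L\sum_bm(c_ba_b).
\]
A field is \emph{antisymmetric} if $a_b(\eta^b)=-a_b(\eta)$, as is the case for $\pi v:=(\pi_bv)_b$. For such a field, $m(c_ba_b)=-\frac12\sum_{\eta,\iota}c_ba_b\,\pi_bm$. Factor $\pi_bm$ as a difference of squares and apply Cauchy--Schwarz to get
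\begin{equation}\label{eq.anti}
|\sT(a)|\le2\sqrt{L\cD(m)}\,\|a\|.
\end{equation}

We will repeatedly use the following bounds for $0<q<1$. A flip changes $X_i^N(q)$ by $O(N^{-2q})$, and
\begin{equation}\label{eq.slow}
|\pi_bX_i^N(q)|\le CN^{-3q}\,\mathbf 1\{\operatorname{dist}(b,z_i)\le N^q\}.
\end{equation}
The total density $X_*^N$ is invariant under exchanges, and a flip changes it by $N^{-2}$.

\subsection{The dual field}
Let $\beta=(\beta_i)$ be simple functions, and set $E(x):=\beta_i(s,\vartheta)\n/(Lr)$ on the leg $i$. With $w$ the dual corrector of the box $B$, define
\[
a_b^\beta:=\frac1{n_\ell}\sum_{x:\,b\subset x+B}E(x)\cdot\pi_b\tau_xw.
\]

\begin{lemma}\label{lem.dual}
The field $a^\beta$ differs from an antisymmetric field by a field $a'$ with $\|a'\|\to0$ and $\sT(a')\to0$. Moreover,
\[
\sT(a^\beta)\to\E\iint_\star X\,\partial_s\beta,\qquad
\limsup_{N\to\infty}\|a^\beta\|^2\le\E\iint_\star\beta^2\,\n\cdot\bar\Psi_\ell(X)\n.
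\]
\end{lemma}

\begin{proof}
Antisymmetry fails only because the coefficients $\xi$ of $\beta$ depend on $\eta$. The symmetric part $a'_b:=\frac12(a_b^\beta(\eta)+a_b^\beta(\eta^b))$ is at most $C(Lr)^{-1}\max_\xi|\pi_b\xi|$. By \eqref{eq.slow}, $L\sum_b\sup|a'_b|\le CN^{-\delta}$. This proves the first claim.

The equation for $w$ and a summation by parts give
\[
\sum_bc_ba^\beta_b=-\frac1{n_\ell}\sum_xE(x)\cdot\tau_xA=\sum_x\big(\operatorname{div}E(x)+O(L^{-1}r^{-3})\big)\eta_x.
\]
The error terms are supported in $r\ge N^\delta$, so their sum is $o(1/L)$. Since $\n/r$ is divergence free, $\operatorname{div}E=\partial_s\beta/(Lr)^2$. The limit of $\sT(a^\beta)$ follows from Proposition~\ref{prop.average}.

Each bond lies in exactly $n_\ell$ translates of $B$. Jensen's inequality therefore gives
\[
\frac12\sum_bc_b(a^\beta_b)^2\le\sum_xE(x)\cdot(\tau_x\Psi_\ell)E(x).
\]
We apply Proposition~\ref{prop.average} once more.
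\end{proof}

\begin{proposition}\label{prop.energy}
The processes $X_i$ have versions with paths in $H^1([0,1])$, and $\E\int_\star X'^2<\infty$. With the convention $0/0=0$,
\[
\liminf_{N\to\infty}L\cD(m_N)\ge\E[\cE],\qquad\cE:=\int_\star\frac{\kappa(X)X'^2}{4\chi(X)}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq.anti} and Lemma~\ref{lem.dual}, $L\cD(m)\ge-\sT(a^\beta)-\|a^\beta\|^2-o(1)$. Let $N\to\infty$, and then $\ell\to\infty$ using Proposition~\ref{prop.input}(3). For all simple $\beta$ we obtain
\begin{equation}\label{eq.Riesz}
\liminf_{N\to\infty}L\cD(m_N)\ge\E\iint_\star\big(-X\partial_s\beta-\beta^2\chi(X)\,\n\cdot D(X)^{-1}\n\big).
\end{equation}
The left-hand side is finite. Taking $\beta$ independent of $\vartheta$, the Riesz theorem shows that $X_i$ has a weak derivative in $L^2(\mathbb P\otimes\mathrm ds)$. By $L^2$-continuity, the continuous version agrees almost surely with $X_i(s)$ at each $s\in[0,1]$, including the endpoints.

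We may now replace $-X\partial_s\beta$ by $X'\beta$ in \eqref{eq.Riesz}, and extend the inequality to all $\beta\in L^2$ by density. Optimizing pointwise and using \eqref{eq.ellipse} gives the result.
\end{proof}

\subsection{Adapted expansions}
Fix $s_*\in(0,1)$. It is the scale below which the label becomes visible, and it plays no role if $I$ is a singleton. A simple function on the leg $i$ is \emph{adapted} if each of its terms $\xi f_0$ satisfies two conditions:
\begin{itemize}
\item among the densities, $\xi$ involves only variables $X_i(q)$ with $q$ strictly larger than every $s$ in the support of $f_0$;
\item $\xi$ involves $\iota$ only if $f_0$ is supported in $s<s_*$.
\end{itemize}

A \emph{simple potential} $(\varphi,\alpha)$ consists of a bounded Lipschitz function $\varphi_*$ of $X_*$, and of adapted simple functions $\varphi_i'$ and $\alpha_i$, with $\varphi_i'$ independent of $\vartheta$. We set
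\[
\varphi_i(s):=\varphi_*-\int_s^1\varphi_i',\qquad V_i:=\varphi_i'\,\n+\partial_\vartheta\alpha_i\,\n^\perp.
\]
The function $\alpha$ is an angular corrector. It is needed because the shape of $D(\rho)$ may vary with $\rho$. Given a local function $F$, the \emph{two-scale expansion} of $(\varphi,\alpha)$ is
\begin{equation}\label{eq.v}
v:=\Upsilon\Big(\sum_x\eta_x\Big)+\sum_i\sum_x\Big[\Big(\varphi_i(s)-\varphi_*+\frac{\alpha_i(s,\vartheta)}L\Big)\eta_x+\frac{V_i(s,\vartheta)}{Lr}\cdot\tau_xF\Big],
\end{equation}
where $\Upsilon(0)=0$ and $\Upsilon(n+1)-\Upsilon(n)=\varphi_*(n/N^2)$.

\begin{proposition}[Homogenization of the carr\'e du champ]\label{prop.primal}
The following bounds hold uniformly in $(\eta,\iota)$, and do not require \eqref{eq.apriori}.
\begin{enumerate}
\item $\max_b|\pi_bv|\to0$ and $L\sum_b(\pi_bv)^2\le C$.
\item If $\eta_{z_i}=0$, then $v(\eta^i)-v(\eta)=\varphi_i(0)+O(N^{-\delta})$.
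\item A change of the label changes $v$ by $O(N^{2s_*-\delta})$.
\end{enumerate}
Under \eqref{eq.apriori}, for all simple $\beta$ and all $\ell$,
\begin{equation}\label{eq.carre}
\|\pi v\|^2\to\E\iint_\star V\cdot M_F(X)V,\qquad(\pi v,a^\beta)\to\E\iint_\star\chi(X)\beta\varphi'.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: variation of the coefficients.} The double sum in \eqref{eq.v} is a finite sum of terms $\xi\Xi$. In each of them, $\Xi$ is a sum of bounded local functions over the sites with $s\le s'$, so that $|\Xi|\le CN^{2s'}$. By adaptedness, $\xi$ involves only variables $X_i^N(q)$ with $q>s'$. For one such $q<1$, \eqref{eq.slow} gives
\[
\sum_b|\pi_bX_i^N(q)|^2\sup|\Xi|^2\le CN^{2q}N^{-6q}N^{4s'}=CN^{-4(q-s')}.
\]
For $q=1$ this sum vanishes. Similarly, the change of $\xi$ under a flip contributes $O(N^{-2(q-s')})$. If $\xi$ involves the label, then $s'<s_*$, which proves (3).

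\emph{Step 2: frozen coefficients.} With the coefficients frozen, a creation at $z_i$ changes $v$ by exactly $\varphi_*+(\varphi_i(0)-\varphi_*)$. Together with Step 1, this proves (2).

Exchanges do not affect $\Upsilon$. The spatial gradient of $\varphi_i+\alpha_i/L$ equals $V_i/(Lr)+O(L^{-2}r^{-1})$. A Taylor expansion and Step 1 therefore give
\[
\pi_bv=\frac{V_i\cdot\omega_b}{Lr}+O\Big(\frac1{L^2r}+\frac1{Lr^2}\Big)\mathbf 1_{N^\delta\le r\le N}+R_b,\qquad\sum_bR_b^2\le CN^{-\delta}.
\]
Here $V_i$ and $r$ may be evaluated at any site within a fixed distance of $b$. This proves (1), and shows that both error terms tend to zero in $\|\cdot\|$.

\emph{Step 3: averaging.} After the errors are discarded, both quantities in \eqref{eq.carre} have the form treated in Proposition~\ref{prop.average}. For the first, the local function is $\frac12\sum_\nu c_{0,e_\nu}\omega_{0,e_\nu}\otimes\omega_{0,e_\nu}$, whose mean is $M_F$. For the second, it is the function in Lemma~\ref{lem.pair}, whose mean is $\chi\,\mathrm{Id}$. Finally, $V\cdot\n=\varphi'$.
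\end{proof}

Suppose that $\varphi_i(0)=-\lambda_i-y_i$ identically for every $i$. By (1), (2) and the bound $2\sqrt{m(\eta)m(\eta')}\le m(\eta)+m(\eta')$, we have for every probability measure $m$
\begin{equation}\label{eq.Kbound}
L\cK_\lambda(m,v)\le\|\pi v\|^2+o(1)\le C.
\end{equation}
Potentials with these boundary values exist: take $\varphi$ deterministic and $\alpha=0$.

\subsection{Admissible potentials}
Let $\mathcal F_i(s)$ be generated by $(X_i(q))_{q\ge s}$, together with $\iota$ if $s<s_*$. A family of processes $\varphi=(\varphi_i)$ with $H^1$ paths is \emph{admissible} if
\begin{itemize}
\item $\varphi_i(s)$ is $\mathcal F_i(s)$-measurable, and $\E\int_\star\varphi'^2<\infty$;
\item $\varphi_i(1)$ does not depend on $i$, and each $\varphi_i(0)$ is deterministic.
\end{itemize}
For admissible $\varphi$, set
\[
\beta^\varphi:=\frac{\varphi'}{\n\cdot D(X)^{-1}\n},\qquad V^\varphi:=\beta^\varphi D(X)^{-1}\n.
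\]
By \eqref{eq.ellipse},
\begin{equation}\label{eq.angular}
\int_0^{2\pi}\beta^\varphi\dd\vartheta=\kappa(X)\varphi',\qquad
\int_0^{2\pi}\chi(X)V^\varphi\cdot D(X)V^\varphi\dd\vartheta=\sigma(X)\varphi'^2.
\end{equation}

\begin{lemma}\label{lem.dense}
If $\varphi$ is admissible, there are simple potentials with the same values $\varphi_i(0)$ whose vector fields $V$ converge to $V^\varphi$ in $L^2(\mathbb P\otimes\mathrm ds\otimes\mathrm d\vartheta)$.
\end{lemma}

\begin{proof}
We have $V^\varphi=\varphi'\n+\partial_\vartheta\alpha\,\n^\perp$ with
\begin{equation}\label{eq.alpha}
\alpha=\tfrac12\varphi'\log\big(\n\cdot D(X)^{-1}\n\big).
\end{equation}
Every square integrable process adapted to $\mathcal F_i$ is an $L^2$ limit of adapted simple functions. Indeed, first replace it on each interval of a fine grid containing $s_*$ by its average over the next interval to the right. Then approximate these averages by Lipschitz functions of finitely many variables, and smooth the indicator functions of the intervals. Applied to the Fourier coefficients of $\partial_\vartheta\alpha$, this approximates the angular part.

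For the radial part we must keep the value at $0$. Fix $\eps<s_*$. Approximate $\varphi_i(1)$ in $L^2$ by a Lipschitz function of $X_*$. Approximate $\varphi_i'\mathbf 1_{(\eps,1)}$ by an adapted simple function supported in $(\eps,1)$. Call the resulting potential $\tilde\varphi_i$. Now add to $\tilde\varphi_i'$ the adapted term
\[
\big(\tilde\varphi_i(\eps)-\varphi_i(0)\big)\zeta(s),\qquad\zeta\in C_c^\infty((0,\eps)),\quad\int\zeta=1,\quad\int\zeta^2\le\frac2\eps.
\]
The new potential takes the value $\varphi_i(0)$ at $0$. As the approximation improves, the squared $L^2$ norm of the added term is at most
\[
\frac2\eps\,\E|\varphi_i(\eps)-\varphi_i(0)|^2+o(1)\le2\,\E\int_0^\eps\varphi_i'^2+o(1).
\]
It remains to let $\eps\to0$.
\end{proof}

\section{The lower bound}\label{sec.lower}

\subsection{Driven dynamics}
A \emph{plan} consists of a density $\rho\in(0,1)$, a scale $s_*\in(0,1)$, a finite set $I$ with positive probability weights $\varpi$, and numbers $j_1,\dots,j_k$ with sum zero. In addition, for each $i$ and $\iota$, it specifies a profile $u_i^\iota\in H^1([0,1];(0,1))$ from $\rho_i$ to $\rho$ and a current $j_i^\iota(s)$. We require the following.
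\begin{itemize}
\item On $(s_*,1)$, the profile does not depend on $\iota$, and $j_i^\iota(s)=j_i$.
\item On $(0,s_*)$, the current $j_i^\iota(s)$ is constant in $s$, and its $\varpi$-mean is $j_i$.
\item The function $g_i^\iota:=\big(j_i^\iota+\Phi(u_i^\iota)'\big)/(2\sigma(u_i^\iota))$ belongs to $C_c^\infty((0,1)\setminus\{s_*\})$.
\end{itemize}
The profiles are then smooth away from $s_*$. The \emph{cost} of the plan is
\[
\mathcal C:=\sum_\iota\varpi_\iota\int_\star\sigma(u^\iota)(g^\iota)^2=\sum_\iota\varpi_\iota\int_\star\frac{(j^\iota+\kappa(u^\iota)(u^\iota)')^2}{4\sigma(u^\iota)}.
\]

Fix a local function $F$. Let $G$ be the expansion \eqref{eq.v} with $\varphi_*=0$ and $\varphi'=g^\iota$, and with $\alpha$ given by \eqref{eq.alpha} with $u^\iota$ in place of $X$. We consider the Markov chain on $\Omega_N\times I$ with three kinds of transitions:
\begin{itemize}
\item the bond $b$ is exchanged at rate $c_be^{\pi_bG}$;
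\item the reservoirs act at their original rates;
\item the label is resampled from $\varpi$ at rate $N^{-2s_*}$.
\end{itemize}
Let $m=m_N$ be its stationary law, and let $J_i$ be the mean net creation rate at $z_i$. The entropy cost of the driving is
\[
\Ent_N:=\sum_bm\big(c_b(\pi_bG\,e^{\pi_bG}-e^{\pi_bG}+1)\big).
\]
By Proposition~\ref{prop.primal}(1), $L\,\Ent_N=\|\pi G\|^2+o(1)\le C$.

\begin{lemma}\label{lem.tilt}
We have $\Lambda_N(\lambda)\ge\sum_i\lambda_iJ_i-\Ent_N$ and $\cD(m_N)\le C/L$.
\end{lemma}

\begin{proof}
Let $\tilde\cL$ be the part of the driven generator which acts on $\eta$. For $c,\tilde c>0$ and $z\in\R$,
\[
c(e^z-1)\ge\tilde cz-\big(\tilde c\log(\tilde c/c)-\tilde c+c\big).
\]
Summing this over the transitions of $\eta$ gives, for every function $f(\eta,\iota)$,
\begin{equation}\label{eq.tilt}
m\big(e^{-f}\cL_\lambda e^f\big)\ge\sum_i\lambda_iJ_i-\Ent_N+m(\tilde\cL f).
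\end{equation}
By stationarity,
\[
m(\tilde\cL f)=-N^{-2s_*}\sum_{\eta,\iota,\iota'}m(\eta,\iota)\varpi_{\iota'}\big(f(\eta,\iota')-f(\eta,\iota)\big).
\]
If $e^f$ is the right Perron vector of $\cL_\lambda$, this term vanishes and the left-hand side of \eqref{eq.tilt} equals $\Lambda_N(\lambda)$. This is the first claim.

Next take $\lambda=0$ and $f=v+\frac12\log m$, where $v$ does not depend on the label and satisfies \eqref{eq.Kbound}. The inequality $p\log\sqrt{p'/p}\le(p+p')/2$ gives $m(\tilde\cL f)\ge-CN^{-2s_*}$. By \eqref{eq.split},
\[
\cD(m)\le\cK_0(m,v)+\Ent_N+CN^{-2s_*}\le C/L.\qedhere
\]
\end{proof}

\subsection{Identification of the profile}
By Lemma~\ref{lem.tilt}, Sections~\ref{sec.local} and~\ref{sec.twoscale} apply to $m_N$.

\begin{proposition}\label{prop.driven}
Every subsequential limit satisfies $X_i=u_i^\iota$ almost surely, and $\iota$ has law $\varpi$. Moreover, $LJ_i\to j_i$ and
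\[
\limsup_{N\to\infty}L\,\Ent_N\le\mathcal C+C\sup_{[0,1]}|M_F-\chi D|,
\]
where $C$ does not depend on $F$.
\end{proposition}

\begin{proof}
\emph{Step 1: the outer scales are independent of the label.} Let $f$ be a bounded Lipschitz function of finitely many $X_i^N(q')$, with $q'\ge q$ for some $q>s_*$. Apply stationarity to $f\mathbf 1_{\iota=\iota_0}$. The resampling contributes
\[
N^{-2s_*}\big(\varpi_{\iota_0}m(f)-m(f\mathbf 1_{\iota=\iota_0})\big),
\]
and the reservoirs contribute $O(N^{-2q})$. The field $a:=\mathbf 1_{\iota=\iota_0}\pi f$ is antisymmetric, and $\|a\|\le C\sqrt LN^{-2q}$ by \eqref{eq.slow}. By \eqref{eq.anti}, the exchanges contribute at most
\[
L^{-1}\big(|\sT(a)|+C\|\pi G\|\,\|a\|\big)\le CN^{-2q}.
\]
Multiply by $N^{2s_*}$ and let $N\to\infty$. Using the continuity of the paths, we conclude that $\iota$ has law $\varpi$ and is independent of $(X_i(s))_{i\le k,\ s\ge s_*}$.

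\emph{Step 2: the macroscopic current.} Define
\[
\cJ_i:=-\Phi(X_i)'+2\sigma(X_i)g_i^\iota.
\]
We claim that for every admissible $\varphi$,
\begin{equation}\label{eq.weak}
-\sum_i\varphi_i(0)\,LJ_i\longrightarrow\E\int_\star\varphi'\cJ.
\end{equation}
Take a simple potential with the same values $\varphi_i(0)$, and let $V$ be its vector field. Let $v$ be its expansion, built with a local function $F'$ which may differ from $F$. We apply stationarity to $Lv$. By Proposition~\ref{prop.primal}(3), the resampling contributes $o(1)$. By (2), the reservoirs contribute $\sum_i\varphi_i(0)LJ_i+o(1)$. By (1), we may expand $e^{\pi_bG}$ to first order. Therefore
\[
-\sum_i\varphi_i(0)LJ_i=\sT(\pi v)+2(\pi G,\pi v)+o(1).
\]
By \eqref{eq.anti} and Lemma~\ref{lem.dual}, replacing $\pi v$ by a dual field $a^\beta$ changes the right-hand side by at most $C\|\pi v-a^\beta\|+o(1)$. Here $C$ depends only on the bounds for $L\cD(m)$ and $\|\pi G\|$. Lemma~\ref{lem.dual} and \eqref{eq.carre} give
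\begin{align*}
\sT(a^\beta)+2(\pi G,a^\beta)&\to\E\iint_\star\beta\,\big(-X'+2\chi(X)g^\iota\big),\\
\limsup_{N\to\infty}\|\pi v-a^\beta\|^2&\le\E\iint_\star\big(V\cdot M_{F'}(X)V-2\chi(X)\beta\,V\cdot\n+\beta^2\n\cdot\bar\Psi_\ell(X)\n\big).
\end{align*}
Let $M_{F'}\to\chi D$ and $\ell\to\infty$, using Proposition~\ref{prop.input}. The last bound becomes
\[
\E\iint_\star\chi(X)\,\big|D(X)^{1/2}\big(V-\beta D(X)^{-1}\n\big)\big|^2.
\]
Now let $V\to V^\varphi$, using Lemma~\ref{lem.dense}, and let $\beta\to\beta^\varphi$ in $L^2$. The bound tends to zero. By \eqref{eq.angular}, the first limit tends to $\E\int_\star\varphi'\cJ$. This proves \eqref{eq.weak}.

\emph{Step 3: uniqueness.} If $\varphi$ is admissible, then $\varphi_i(s_*)$ is independent of $\iota$ by Step 1. Splitting the integral at $s_*$ and using $\sum_ij_i=0$, we get
\begin{equation}\label{eq.planweak}
\E\int_\star\varphi'j^\iota=\sum_ij_i\big(\E[\varphi_i(1)]-\varphi_i(0)\big)=-\sum_ij_i\varphi_i(0).
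\end{equation}
Put $Z_i:=\Phi(X_i)-\Phi(u_i^\iota)$ and $P_i:=\cJ_i-j_i^\iota$. Since $\sigma\circ\Phi^{-1}$ is Lipschitz,
\[
Z_i'=-P_i+2g_i^\iota\big(\sigma(X_i)-\sigma(u_i^\iota)\big)=-P_i+\mu_iZ_i
\]
for a bounded process $\mu_i$ adapted to $\mathcal F_i$. Define
\[
\varphi_i(s):=Z_i(s)\exp\Big(\int_s^1\mu_i\Big),\qquad\text{so that}\qquad\varphi_i'=-P_i\exp\Big(\int_s^1\mu_i\Big).
\]
This family is admissible, with $\varphi_i(0)=0$ and $\varphi_i(1)=\Phi(X_*)-\Phi(\rho)$. Subtracting \eqref{eq.planweak} from \eqref{eq.weak} gives
\[
\E\int_\star P^2\exp\Big(\int_s^1\mu\Big)=0.
\]
Hence $P=0$. Then $\varphi_i$ is constant, so it vanishes, and $X_i=u_i^\iota$.

\emph{Step 4: conclusion.} Since $\cJ=j^\iota$, equations \eqref{eq.weak} and \eqref{eq.planweak} with deterministic $\varphi$ give $LJ_i\to j_i$. The bound on $L\,\Ent_N=\|\pi G\|^2+o(1)$ follows from \eqref{eq.carre} and \eqref{eq.angular}. These conclusions do not depend on the subsequence, so they hold along the full sequence.
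\end{proof}

\subsection{Proofs of Theorem~\ref{thm.Fick} and of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm.Fick}]
Take $I$ to be a singleton, $\rho=\bar\rho$, $j_i=\Phi(\rho_i)-\Phi(\bar\rho)$ and $\Phi(u_i(s))=\Phi(\rho_i)-sj_i$. This is a plan with $g=0$, so $G=0$ and the driven dynamics is the original one. Proposition~\ref{prop.driven} gives the limit of the currents, and that of the densities for rational $s$. Lemma~\ref{lem.replace} extends it to all $s\in(0,1)$.
\end{proof}

\begin{proposition}\label{prop.lower}
We have $\liminf_{N\to\infty}L\Lambda_N(\lambda)\ge\Lambda(\lambda)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.tilt}, Proposition~\ref{prop.driven} and Proposition~\ref{prop.input}(2), every plan satisfies
\[
\liminf_{N\to\infty}L\Lambda_N(\lambda)\ge\sum_i\lambda_ij_i-\mathcal C.
\]
Fix $\rho$ and $(j_i)$ with sum zero. In view of the second expression in \eqref{eq.main}, it suffices to find plans whose cost approaches $\sum_iU^{**}(j_i;\rho_i,\rho)$.

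For each $i$, choose finitely many currents, with weights and profiles, such that the mean current is $j_i$ and the mean cost is close to $U^{**}(j_i;\rho_i,\rho)$. Let $I$ be the product of the $k$ index sets, with the product weights. Compress each profile to $[0,s_*]$. On $[s_*,1]$, continue it by the constant $\rho$ with current $j_i$. The change in cost vanishes as $s_*\to1$.

Finally, on each of the intervals $(0,s_*)$ and $(s_*,1)$, replace $j+\Phi(u)'$ by a smooth, compactly supported function which is close in $L^2$ and has the same integral. On the second interval we do this independently of $\iota$. The profiles keep their values at $0$, $s_*$ and $1$, and change arbitrarily little in $H^1$. The result is a plan with the required cost.
\end{proof}

\section{The upper bound}\label{sec.upper}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
It remains to show that $\limsup_NL\Lambda_N(\lambda)\le\Lambda(\lambda)$. Let $I$ be a singleton and $m_N=m_N^\lambda$. By \eqref{eq.DV} and \eqref{eq.split},
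\begin{equation}\label{eq.upper}
\Lambda_N(\lambda)\le\cK_\lambda(m_N,v)-\cD(m_N)\qquad\text{for every }v.
\end{equation}

\emph{Step 1: passage to the limit.} Combining \eqref{eq.upper} with \eqref{eq.Kbound} and Proposition~\ref{prop.lower} gives $\cD(m_N)\le C/L$. Take a subsequence which realizes the upper limit of $L\Lambda_N(\lambda)$, and a further subsequence as in Section~\ref{sec.local}.

Let $\varphi$ be admissible with $\varphi_i(0)=-\lambda_i-y_i$. Insert in \eqref{eq.upper} the expansions of the simple potentials given by Lemma~\ref{lem.dense}. By \eqref{eq.Kbound}, \eqref{eq.carre} and Proposition~\ref{prop.energy},
\[
\limsup_{N\to\infty}L\Lambda_N(\lambda)\le\E\iint_\star V\cdot M_F(X)V-\E[\cE],
\]
and $\E[\cE]<\infty$. Let $M_F\to\chi D$ and then $V\to V^\varphi$. By \eqref{eq.angular},
\begin{equation}\label{eq.game}
\limsup_{N\to\infty}L\Lambda_N(\lambda)\le\E\int_\star\sigma(X)\varphi'^2-\E[\cE].
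\end{equation}

\emph{Step 2: choice of the potential.} Let $\eps>0$ be so small that all the $\rho_i$ lie in $[\eps,1-\eps]$. Let $X^\eps$ be the projection of $X$ onto this interval, and set $Y_i:=y(X_i^\eps)$. Since $\kappa$ is continuous and positive on $[0,1]$,
\begin{equation}\label{eq.clip}
\sigma(X)\le(1+o_\eps(1))\,S(Y),\qquad\int_\star S(Y)Y'^2\le\cE,
\end{equation}
where $o_\eps(1)$ is deterministic and vanishes as $\eps\to0$.

By the first expression in \eqref{eq.main}, there is a rational $h$ such that
\[
\sum_iW(\lambda_i-h;\rho_i,X_*^\eps)\le\Lambda(\lambda)+\eps.
\]
Taking the first one in a fixed enumeration makes $h$ a Borel function of $X_*$. On the leg $i$, apply Proposition~\ref{prop.strategy} with $s_0=1$ to the parameters $(\lambda_i-h,\rho_i,X_*^\eps)$ and the path $Y_i$. Subtract $\lambda_i+y_i$ from the resulting function, and call this $\varphi_i$.

Then $\varphi_i(s)$ is $\mathcal F_i(s)$-measurable and $\varphi_i(0)=-\lambda_i-y_i$. The value $\varphi_i(1)=-h-y(X_*^\eps)$ does not depend on $i$. By property (3) of Proposition~\ref{prop.strategy} and \eqref{eq.clip}, almost surely
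\[
\int_\star S(Y)\varphi'^2\le\Lambda(\lambda)+(k+1)\eps+\cE.
\]
Since $S(Y)$ is bounded below, this shows that $\E\int_\star\varphi'^2<\infty$. So $\varphi$ is admissible, and \eqref{eq.game} and \eqref{eq.clip} give
\[
\limsup_{N\to\infty}L\Lambda_N(\lambda)\le(1+o_\eps(1))\big(\Lambda(\lambda)+(k+1)\eps+\E[\cE]\big)-\E[\cE].
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
Combine Theorem~\ref{thm.main} with Corollary~\ref{cor.two}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDS} E.~Akkermans, T.~Bodineau, B.~Derrida, O.~Shpielberg. Universal current fluctuations in the symmetric exclusion process and other diffusive systems. \emph{EPL} 103 (2013), 20001.

\bibitem{BKL17} Y.~Baek, Y.~Kafri, V.~Lecomte. Dynamical symmetry breaking and phase transitions in driven diffusive systems. \emph{Phys. Rev. Lett.} 118 (2017), 030604.

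\bibitem{Ber02} C.~Bernardin. Regularity of the diffusion coefficient for lattice gas reversible under Bernoulli measures. \emph{Stochastic Process. Appl.} 101 (2002), 43--68.

\bibitem{BDGJL06} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio, C.~Landim. Non equilibrium current fluctuations in stochastic lattice gases. \emph{J. Stat. Phys.} 123 (2006), 237--276.

\bibitem{BDGJL07} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio, C.~Landim. Large deviations of the empirical current in interacting particle systems. \emph{Theory Probab. Appl.} 51 (2007), 2--27.

\bibitem{BGL23} L.~Bertini, D.~Gabrielli, C.~Landim. Concurrent Donsker--Varadhan and hydrodynamical large deviations. arXiv:2111.05892.

\bibitem{BD04} T.~Bodineau, B.~Derrida. Current fluctuations in nonequilibrium diffusive systems: an additivity principle. \emph{Phys. Rev. Lett.} 92 (2004), 180601.

\bibitem{BD26} T.~Bodineau, B.~Derrida. System driven out-of equilibrium by weak contacts with reservoirs. arXiv:2605.01900.

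\bibitem{BDL08} T.~Bodineau, B.~Derrida, J.~L.~Lebowitz. Vortices in the two-dimensional simple exclusion process. \emph{J. Stat. Phys.} 131 (2008), 821--841.

\bibitem{CLL04} C.-C.~Chang, C.~Landim, T.-Y.~Lee. Occupation time large deviations of two-dimensional symmetric simple exclusion process. \emph{Ann. Probab.} 32 (2004), 661--691.

\bibitem{DDR04} B.~Derrida, B.~Dou\c{c}ot, P.-E.~Roche. Current fluctuations in the one-dimensional symmetric exclusion process with open boundaries. \emph{J. Stat. Phys.} 115 (2004), 717--748.

\bibitem{DV75} M.~D.~Donsker, S.~R.~S.~Varadhan. On a variational formula for the principal eigenvalue for operators with maximum principle. \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{FGW} T.~Funaki, C.~Gu, H.~Wang. Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process. arXiv:2404.12234.

\bibitem{FUY} T.~Funaki, K.~Uchiyama, H.-T.~Yau. Hydrodynamic limit for lattice gas reversible under Bernoulli measures. In \emph{Nonlinear Stochastic PDEs}, IMA Vol. Math. Appl. 77, Springer, 1996, 1--40.

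\bibitem{GYZ} C.~Gu, L.~Yang, L.~Zhao. Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases. arXiv:2606.13442.

\bibitem{JM18} M.~Jara, O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{KLO95} C.~Kipnis, C.~Landim, S.~Olla. Macroscopic properties of a stationary non-equilibrium distribution for a non-gradient interacting particle system. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 191--221.

\bibitem{LCL17} C.~Landim, C.-C.~Chang, T.-Y.~Lee. A large deviations principle for the polar empirical measure in the two-dimensional symmetric simple exclusion process. arXiv:1704.00971.

\bibitem{MN08} C.~Maes, K.~Neto\v{c}n\'y. Canonical structure of dynamical fluctuations in mesoscopic nonequilibrium steady states. \emph{EPL} 82 (2008), 30003.

\bibitem{Qi26} C.~Qi. Singular vortex in the large deviation of empirical current for symmetric simple exclusion process. arXiv:2611.09526.

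\bibitem{Var93} S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions II. In \emph{Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals}, Pitman Res. Notes Math. Ser. 283, 1993, 75--128.

\end{thebibliography}

\end{document}
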